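\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill\rule{2.5mm}{2.5mm}\par\medskip}

\title{\large\bf A short proof that triangle-free planar graphs can be
partitioned into a forest and a linear forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A conjecture of Raspaud and Wang, also raised by Kawarabayashi and Thomassen,
says that the vertices of a triangle-free planar graph can be split into an
independent set and a set inducing a forest. Improving results of Dross,
Montassier, and Pinlou and of Feghali and \v{S}\'{a}mal, Liu and Xu showed that
this holds when the independent set is relaxed to a linear forest. We give a
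short, self-contained proof of their theorem. It extends a precoloring of an
outer $5$-cycle by identifying two vertices of a face, and it needs no analysis
of cut vertices, chords, separating $4$-cycles, or boundary configurations.
\end{abstract}

\section{Introduction}

Throughout, graphs are finite and have no loops or parallel edges. A
\emph{linear forest} is a disjoint union of paths. To \emph{partition} a graph
into graphs of given types is to partition its vertex set into parts that
induce graphs of those types.

Planar graphs admit many partitions into sparse pieces. Chartrand, Kronk and
Wall~\cite{CKW1968} showed that three forests suffice, and Poh~\cite{Poh1990}
showed that all three can be taken to be linear. In the absence of triangles,
two forests suffice by a greedy argument, and three independent sets suffice by
Gr\"{o}tzsch's theorem~\cite{Grotzsch}. The following conjecture would
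strengthen both of these facts. It is due to Raspaud and Wang~\cite{RW2008}
and, independently, to Kawarabayashi and Thomassen~\cite{KT2009}.

\begin{conjecture}[\cite{KT2009,RW2008}]\label{conj}
Every triangle-free planar graph has an independent set whose deletion leaves a
forest.
\end{conjecture}

Borodin and Glebov~\cite{BG2001} proved this for girth at least five. For girth
four, Dross, Montassier, and Pinlou~\cite{DMP2017} replaced the independent set
by a forest of maximum degree at most $d$, and obtained a partition with $d=5$.
Feghali and \v{S}\'{a}mal~\cite{FS2024} lowered this to $d=3$, and Liu and
Xu~\cite{LX2025} to $d=2$. The purpose of this note is to give a simpler proof
of the last result.

\begin{theorem}[Liu and Xu \cite{LX2025}]\label{thm:main}
The vertex set of any triangle-free planar graph is the disjoint union of a set
inducing a forest and a set inducing a linear forest.
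\end{theorem}

The proofs in \cite{FS2024,LX2025} work along an outer boundary of arbitrary
length, which carries a precolored path and an independent set $Q$ of vertices
reserved for the unrestricted forest. They deal in turn with cut vertices,
chords, paths of length two across the graph, separating $4$-cycles, and
several patterns on the boundary. We keep the outer boundary equal to a
precolored $5$-cycle, and let the neighborhood of one of its vertices play the
role of $Q$. One argument about $5$-cycles then replaces all the separation
arguments, and one identification replaces the boundary patterns.

Several ingredients come from earlier work. The requirement that precolored
vertices of the bounded-degree forest gain no new neighbors in it, and the step
of putting a vertex in that forest while forcing its neighbors into the other,
are from Feghali and \v{S}\'{a}mal~\cite{FS2024}. The use of a single
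distinguished vertex, as in \ref{C3} below, is from Liu and Xu~\cite{LX2025}.
Condition~\ref{C2} is the ``superextension'' condition used in work that
follows Borodin and Glebov; see, for example, \cite{LY2020}. A restricted form
of it appears in \cite{FS2024,LX2025}. Precoloring a short outer cycle and
identifying vertices across a face are standard in proofs of Gr\"{o}tzsch's
theorem and its extensions \cite{DKT,Thomassen1994}. No result of these papers
is used in the proof.

We use the following notation. The set of neighbors of $v$ in $G$ is $N_G(v)$,
or just $N(v)$. Two vertices of a plane graph \emph{share a face} if some face
is incident with both, and a vertex is \emph{inner} if it is not incident with
the outer face. A \emph{coloring} assigns red or blue to each vertex and need
not be proper. Note that a $5$-cycle in a triangle-free graph has no chord.

\section{The proof of Theorem~\ref{thm:main}}

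We prove an extension theorem, in which the graph need not be connected.

\begin{theorem}\label{thm:ext}
Let $G$ be a triangle-free plane graph whose outer face is bounded by a
$5$-cycle $D$. Let $\eta$ be a coloring of $D$ whose set $R$ of red vertices
satisfies $1\le |R|\le 3$, and let $z$ be a vertex that shares a face with a
vertex of $R$. Then $\eta$ extends to a coloring of $G$ with the following
properties.
\begin{enumerate}[label={\rm(C\arabic*)},leftmargin=1.3cm]
\item\label{C1} The red inner vertices induce a linear forest, and none of them
has a neighbor in $R$.
\item\label{C2} The blue inner vertices induce a forest, and each of its
components is joined to the blue vertices of $D$ by at most one edge.
\item\label{C3} If $z$ is a red inner vertex, then it has at most one red
neighbor.
\end{enumerate}
We call such an extension {\rm valid} for $(G,\eta,z)$.
\end{theorem}

To deduce Theorem~\ref{thm:main}, draw the given graph inside a new $5$-cycle
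disjoint from it, color one vertex $z$ of this cycle red and the other four
blue, and apply \ref{C1} and \ref{C2}.

\medskip
\begin{proof}
Choose a counterexample $(G,\eta,z)$ with the fewest vertices and, among these,
with the most edges. Call a vertex \emph{free} if it is inner and has no
neighbor in $R$.

\begin{claim}\label{cl:free}
Some free vertex shares a face with a vertex of $R$.
\end{claim}
\begin{proof}
Let $G_0$ be the subgraph induced by the vertices that are not free, and extend
$\eta$ to $G_0$ by coloring all its inner vertices blue. For each inner vertex
of $G_0$, fix an edge joining it to $R$ and call this edge its \emph{spoke}. We
first show that \ref{C2} holds in $G_0$.

Suppose that $G_0$ has a cycle $K$ of inner vertices. The spokes of these
vertices run without crossings through the annulus between $K$ and $D$, so the
vertices of $K$ whose spokes end at a given vertex of $R$ are consecutive on
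$K$. As there are no triangles, there is at most one such vertex. Thus $K$ has
length at most $|R|\le 3$, which is impossible.

Suppose next that a component of $G_0-V(D)$ is joined to the blue vertices of
$D$ by two edges. Take a path in this component between the inner ends of the
two edges, say with $k\ge 1$ vertices. The cycle $D$, this path, the two edges,
and the $k$ spokes of the path form a connected plane graph with $k+5$ vertices
and $2k+6$ edges. By Euler's formula it has $k+3$ faces. One has length $5$ and
the others have length at least $4$, so $2(2k+6)\ge 5+4(k+2)$, which is false.

So \ref{C2} holds in $G_0$. This has two consequences. First, $G$ has a free
vertex, since otherwise we have found a valid coloring of $G$. Second, $G_0-R$
is a forest, since $D-R$ is one.

Every vertex on the outer face of $G-R$ shares a face of $G$ with a vertex of
$R$. Hence, if the claim fails, the boundary of the outer face of $G-R$ lies in
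the forest $G_0-R$. A plane graph whose outer boundary contains no cycle has
only one face. So all of $G-R$ lies in $G_0$, and no vertex is free, a
contradiction.
\end{proof}

If $z$ is not free, then \ref{C3} follows from \ref{C1}, and replacing $z$ by
the vertex from Claim~\ref{cl:free} gives another counterexample. We may
therefore assume that $z$ is free. Fix $s\in R$ that shares a face with $z$.
This face lies inside $D$, and $s$ is not adjacent to $z$.

\begin{claim}\label{cl:x}
The vertices $s$ and $z$ have a common neighbor $x$ of degree at least three.
\end{claim}
\begin{proof}
If they have no common neighbor, draw the edge $sz$ in a face that they share.
This creates no triangle, so by the choice of $G$ there is a valid coloring for
$(G+sz,\eta,z)$. It is also valid for $(G,\eta,z)$, a contradiction.

So let $x$ be a common neighbor, and suppose that it has degree two. Then $x$
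is inner, because $z$ is. Take a valid coloring for $(G-x,\eta,z)$ and color
$x$ blue. The only possible blue neighbor of $x$ is the inner vertex $z$, so
the coloring remains valid, a contradiction.
\end{proof}

Let $W$ be the set of neighbors of $z$ that have a neighbor in $N(s)$. These
are the vertices that would lie in new triangles if $z$ were identified with
$s$ and are joined to the identified vertex through $z$. Since $N(s)$ is
independent, $W\cap N(s)=\emptyset$.

\begin{claim}\label{cl:W}
$|W|\le 1$.
\end{claim}
\begin{proof}
Let $w\in W$ and $q\in N(w)\cap N(s)$. Since $G$ is triangle-free and
$z\notin N(s)$, the closed walk $K=sxzwqs$ is a $5$-cycle. It differs from $D$,
as it contains $z$. We show that the interior of $K$ is a face.

Suppose not. As $K$ has no chord, there is a vertex inside $K$. Let $G_1$ be
obtained from $G$ by deleting the vertices inside $K$, and let $G_2$ consist of
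$K$ and everything inside it. Both graphs have fewer vertices than $G$. Let
$\phi_1$ be valid for $(G_1,\eta,z)$. By \ref{C1}, every red neighbor of a
vertex of $R$ is itself in $R$. So if $x$ is red then $x\in R$, and if $q$ and
$w$ are both red then $w\in R$. Neither can happen, because $z$ is free. Thus
$K$ has at least two blue vertices, as well as the red vertex $s$, and there is
a valid coloring $\phi_2$ for $(G_2,\phi_1|_{V(K)},s)$.

Color $G$ by $\phi_1\cup\phi_2$. The red vertices inside $K$ form paths with no
edges to the red vertices of $G_1$, so \ref{C1} and \ref{C3} are preserved. The
blue vertices inside $K$ form trees, each attached to the blue vertices of
$G_1$ by at most one edge, so \ref{C2} is preserved. Hence the coloring is
valid for $(G,\eta,z)$, a contradiction.

Thus each $w\in W$ gives a face bounded by a $5$-cycle that contains the path
$sxzw$. Since $x$ has degree at least three, at most one face is bounded by a
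cycle containing $sxz$. So $|W|\le 1$.
\end{proof}

Now identify $z$ with $s$ through a face that they share, keeping the name $s$
and the cycle $D$, and discard the duplicate edges that arise. If $W=\{w\}$,
also delete the new edge $sw$ and put $z'=w$. If $W=\emptyset$, put $z'=s$. In
the resulting plane graph $G'$, the vertex $z'$ shares a face with $s$.
Moreover,
\[
N_{G'}(s)=N_G(s)\cup\bigl(N_G(z)\setminus W\bigr)
\]
is independent, by the definition of $W$ and because $N_G(s)$ and $N_G(z)$ are
independent. So $G'$ is triangle-free, and there is a valid coloring for
$(G',\eta,z')$. Extend it to $G$ by coloring $z$ red.

The blue vertices induce the same graph in $G$ as in $G'$, so \ref{C2} holds.
The neighbors of $z$ on $D$ are blue, since $z$ is free. Its inner neighbors
outside $W$ are adjacent to $s$ in $G'$, so they are blue by \ref{C1}. Hence
$z$ has at most one red neighbor, which gives \ref{C3}. If there is such a
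neighbor, it is the inner vertex $z'$, which is an end of a path of the red
linear forest of $G'$ by \ref{C3} for $G'$. So $z$ either lengthens one path of
that forest or forms a new one-vertex path, and \ref{C1} holds. The coloring is
therefore valid for $(G,\eta,z)$. This contradiction proves
Theorem~\ref{thm:ext}.
\end{proof}

\end{document}
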